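\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\title[A short proof of the weakly singular threshold]{A short proof of the
critical threshold for the Euler-Alignment system with weakly singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}

\begin{document}

\begin{abstract}
For the one-dimensional Euler-Alignment system with a weakly singular
weight $\psi$, Tan proved that the sign of
$\inf(\pa_xu_0+\psi\ast\rho_0)$ separates global regularity from finite
time blowup, and that a class of borderline data blows up as well. We give
a short, self-contained proof with a single unknown, the Jacobian of the
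flow. For subcritical data, a one-line induction shows that the explicit
Euler scheme for the Jacobian stays above a positive constant. This
produces the global solution directly, without energy estimates, a
continuation criterion, or a maximum principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This note concerns the one-dimensional Euler-Alignment system
\begin{align*}
&\pa_t\rho+\pa_x(\rho u)=0,\\
&\pa_tu+u\,\pa_xu=\int_\Omega\psi(x-y)\big(u(y)-u(x)\big)\rho(y)\,dy,
\end{align*}
the hydrodynamic counterpart of the flocking model of Cucker and Smale
\cite{CS}. The unknowns are a density $\rho\geq0$ and a velocity $u$. The
even function $\psi\geq0$ is the \emph{communication weight}. The domain
$\Omega$ is the line $\R$ or a circle $\T$, and $|x|$ denotes the distance
from $x$ to $0$ in $\Omega$.

\subsection{Bounded interaction}
For bounded Lipschitz weights, Tadmor and Tan \cite{TT} found that
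regularity is governed by a threshold on the initial data. Carrillo, Choi,
Tadmor and Tan \cite{CCTT} located the threshold by passing to the variable
$G=\pa_xu+\psi\ast\rho$, in which the system becomes
\begin{equation}\label{eq:sys}
\pa_t\rho+\pa_x(\rho u)=0,\qquad
\pa_tG+\pa_x(Gu)=0,\qquad
\pa_xu=G-\psi\ast\rho.
\end{equation}
They showed that the solution is globally regular exactly when $G_0\geq0$.

\subsection{Strongly singular interaction}
For $\psi(x)=|x|^{-s}$ with $1<s<3$ there is no threshold. All smooth
periodic data without vacuum give global solutions \cite{DKRT,ST}.

\subsection{Weakly singular interaction}
The intermediate case was treated by Tan \cite{Tan}. We call $\psi$
\emph{weakly singular} if, for some $s\in(0,1)$ and $\Lambda\geq\lambda>0$,
\begin{equation}\label{eq:weak}
\lambda|x|^{-s}\leq\psi(x)\leq\Lambda|x|^{-s}\quad\text{for }0<|x|\leq1,
\qquad \psi(x)\leq\Lambda\quad\text{for }|x|>1.
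\end{equation}
The bound for $|x|>1$ is implicit in \cite{Tan}, and Section
\ref{sec:general} removes it. Write $C_b^\infty$ for the functions whose
derivatives of all orders $k\geq0$ are bounded. Throughout, we assume
\begin{equation}\label{eq:tail}
\psi=\psi_1+\psi_2,\qquad\psi_1\in L^1(\Omega),\quad\psi_2\in C_b^\infty(\Omega).
\end{equation}
This includes the class $L^1+\text{const}$ of \cite{Tan}, and also
$|x|^{-s}$ on the whole line. The weight need not be monotone or continuous.

By \emph{smooth data} we mean $\rho_0,G_0\in C_b^\infty(\Omega)$ with
$\rho_0\geq0$ and $m=\int_\Omega\rho_0<\infty$. On $\T$, the definition of
$G$ also imposes $\int_\T G_0=m\int_\T\psi$. A solution of \eqref{eq:sys}
on $[0,T_*)$ is \emph{regular} if $\rho,G$ are $C^1$, $\rho$ has finite
mass, $u,\pa_xu$ are continuous, and $\rho,G,\pa_xu$ are bounded in
$C_b^\infty$ on each $[0,T]$, $T<T_*$. System \eqref{eq:sys} is invariant
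under time-dependent translations in $x$, and we use this freedom to
normalize $u(0,t)=0$. We say that there is \emph{finite time blowup} if the
lifespans $T_*$ of all regular solutions have a finite upper bound.

We prove the three main theorems of \cite{Tan}. In each of them, $\psi$ is
weakly singular and the data for \eqref{eq:sys} are smooth.

\begin{theorem}[Supercritical data]\label{thm:super}
Finite time blowup occurs whenever $\inf G_0<0$.
\end{theorem}

\begin{theorem}[Subcritical data]\label{thm:sub}
Whenever $\inf G_0>0$, a regular solution exists on $[0,\infty)$, with
$\rho$ and $G$ bounded uniformly in time.
\end{theorem}

\begin{theorem}[Critical data]\label{thm:crit}
Finite time blowup occurs whenever $G_0=0$ and $\rho_0>0$ on some interval
$[a,b]$, $a<b$.
\end{theorem}

The difficulty lies in Theorem \ref{thm:sub}, since conservation of mass
does not bound $\psi\ast\rho$. The proof in \cite{Tan} has four parts.
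Sobolev energy estimates give a continuation criterion. Transport of
$\rho/G$ gives a damping term in the equation for $\rho$. A nonlinear
maximum principle then bounds $\rho$. A second comparison argument bounds
$G$. The simplest proof we know is that of Bhatnagar and Liu \cite{BL}. It
replaces the third part by a splitting of $\psi$ and a bootstrap in time,
and keeps the other three.

Our proof uses none of the four parts. The Jacobian $J$ of the flow solves
a closed equation
\[
\pa_tJ=G_0-A[J]\,J,
\]
where $A[J]$ is $\psi\ast\rho$ in Lagrangian coordinates. If $J\geq\delta$,
distances shrink by at most the factor $\delta$, so $A[J]\leq K\delta^{-s}$.
At the level $J=\delta$, the loss $K\delta^{1-s}$ is then smaller than the
gain $\inf G_0$ once $\delta$ is small. Hence an explicit Euler step
preserves the inequality $J\geq\delta$. The chain rule and the
Arzel\`a--Ascoli theorem turn the Euler polygons into a global solution.

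The closest earlier work to this approach is by Leslie \cite{Les}; see also
\cite{LLST} for smooth weights. The equation for $J$ appears in
\cite[Section 3]{Les}, along with the proof of Theorem \ref{thm:super} given
below and the observation that an upper bound on $A$ yields a lower bound
on $J$. Leslie bounds $A$ for $s<1/2$ by means of a H\"older-type
separation estimate for trajectories. He also remarks, without details,
that the nonlinear maximum principle can be adapted to bound $J$ from
below. Our proof of Theorem \ref{thm:crit} is the shrinking interval
argument of \cite{Tan}, written in terms of $J$. The use of Euler polygons
and of invariant sets goes back to Peano and to Nagumo \cite{Nag}. Our
contribution is the resulting direct proof of Theorem \ref{thm:sub}. No
result from the papers just cited is used in the proofs.

\medskip

Section \ref{sec:J} derives the equation for $J$ and shows how to solve it.
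Sections \ref{sec:super}, \ref{sec:sub} and \ref{sec:crit} prove the three
theorems in turn. Section \ref{sec:general} treats more general weights.

\section{The Jacobian equation and an existence criterion}\label{sec:J}

Call $J\in C_b^\infty(\Omega)$ \emph{admissible} if $\inf J>0$ and, when
$\Omega=\T$, $J$ has mean $1$. Then $X(\alpha)=\int_0^\alpha J$ defines a
diffeomorphism of $\Omega$, and the density $\rho[J]=(\rho_0/J)\circ X^{-1}$
has mass $m$. Set
\begin{equation}\label{eq:A}
A[J](\alpha)=(\psi\ast\rho[J])(X(\alpha))
=\int_\Omega\psi\big(X(\alpha)-X(\beta)\big)\rho_0(\beta)\,d\beta\ \geq0.
\end{equation}

Given a regular solution, let $X(\alpha,t)$ be the flow of $u$. Then
$J=\pa_\alpha X$ is admissible at each time, and $\pa_tJ=\pa_xu(X,t)J$. The
two continuity equations in \eqref{eq:sys} say that
\begin{equation}\label{eq:push}
\rho(X,t)\,J=\rho_0,\qquad G(X,t)\,J=G_0,
\end{equation}
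and so the third equation becomes
\begin{equation}\label{eq:J}
\pa_tJ=N[J]:=G_0-A[J]\,J,\qquad J(\cdot,0)=1.
\end{equation}

To go in the other direction, consider the explicit Euler scheme with step
$h>0$,
\begin{equation}\label{eq:euler}
J_0=1,\qquad J_{n+1}=J_n+hN[J_n].
\end{equation}
On $\T$ we have $\int A[J]J\,d\alpha=\int\psi\ast\rho[J]\,dx=m\int\psi=\int G_0$,
so the scheme preserves the mean. In both geometries, the iterates are
therefore admissible for as long as their infima are positive. The next
proposition, a version of Peano's theorem, says that nothing else has to
be checked.

\begin{proposition}[Existence criterion]\label{prop:exist}
Let $0<T_*\leq\infty$. Suppose that for each $T<T_*$ there is $\delta>0$
such that, for all small $h$, we have $J_n\geq\delta$ whenever $nh\leq T$.
Then \eqref{eq:sys} has a regular solution on $[0,T_*)$, whose Jacobian is
a limit of the Euler polygons.
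\end{proposition}

\begin{proof}
\emph{Step 1: Bounds on derivatives.}
Let $\|f\|_k=\max_{0\leq i\leq k}\|\pa^if\|_{L^\infty}$. We claim that
every admissible $J\geq\delta$ satisfies
\begin{equation}\label{eq:tame}
\|N[J]\|_k\leq C\,(1+\|J\|_k),\qquad k\geq0,
\end{equation}
where $C$ depends only on $k$, $\delta$, $\psi$, the data and, if $k\geq1$,
an upper bound for $\|J\|_{k-1}$. By \eqref{eq:tail},
\begin{equation}\label{eq:young}
\|\psi\ast\rho[J]\|_k\leq\|\psi_1\|_{L^1}\|\rho[J]\|_k+m\|\psi_2\|_k.
\end{equation}
Since $\|\rho[J]\|_0\leq\|\rho_0\|_0/\delta$, we get $\|A[J]\|_0\leq C$,
which settles the case $k=0$. For $1\leq i\leq k$,
\[
(\pa_x^i\rho[J])\circ X=(J^{-1}\pa_\alpha)^i(\rho_0/J)
\]
is a polynomial in $1/J$ and the derivatives of $\rho_0$ and $J$ of order
at most $i$, and it is affine in $\pa_\alpha^iJ$. Hence
$\|\rho[J]\|_k\leq C(1+\|J\|_k)$. This bound passes to $\psi\ast\rho[J]$ by
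\eqref{eq:young}. It then passes to $A[J]$, because the derivatives of $X$
of orders $1,\dots,k$ are bounded by $\|J\|_{k-1}$. The Leibniz rule gives
\[
\|A[J]J\|_k\leq 2^k\|A[J]\|_k\|J\|_{k-1}+\|A[J]\|_0\|J\|_k,
\]
and \eqref{eq:tame} follows.

We deduce, by induction on $k$, that $\|J_n\|_k$ and $\|N[J_n]\|_k$ are
bounded for $nh\leq T$, uniformly in small $h$. Indeed, once the lower
orders are bounded, \eqref{eq:tame} gives
$1+\|J_{n+1}\|_k\leq(1+Ch)(1+\|J_n\|_k)$, and so $1+\|J_n\|_k\leq2e^{CT}$.

\smallskip
\emph{Step 2: The limit.}
The Euler polygons are
\begin{equation}\label{eq:polygon}
J^h(\cdot,t)=1+\int_0^tN[J_{\lfloor\tau/h\rfloor}]\,d\tau.
\end{equation}
By Step 1 and the Arzel\`a--Ascoli theorem, they converge to some $J$ along
a sequence $h\to0$, with all their $\alpha$-derivatives, locally uniformly
on $\Omega\times[0,T_*)$. Each $J(\cdot,\tau)$ is admissible. For fixed
$\tau$, the functions $J_{\lfloor\tau/h\rfloor}$ converge to $J(\cdot,\tau)$
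locally uniformly. As they are at least $\delta$, the associated maps
$X$, $X^{-1}$ and the uniformly bounded densities also converge locally
uniformly. Dominated convergence then applies to both terms of
\[
A[J](\alpha)=\int_\Omega\psi_1(z)\,\rho[J](X(\alpha)-z)\,dz
+\int_\Omega\psi_2\big(X(\alpha)-X(\beta)\big)\rho_0(\beta)\,d\beta.
\]
Thus $N[J_{\lfloor\tau/h\rfloor}]\to N[J(\cdot,\tau)]$ pointwise and
boundedly. By the same argument, the limit is continuous in $(\alpha,\tau)$.
Letting $h\to0$ in \eqref{eq:polygon}, we find that $J$ is a $C^1$ solution
of \eqref{eq:J}.

Finally, let $X(\alpha,t)=\int_0^\alpha J(\beta,t)\,d\beta$. Define $u$ by
$u(X,t)=\pa_tX$, and define $\rho,G$ by \eqref{eq:push}. Then
$\pa_xu(X,t)=\pa_tJ/J=G_0/J-A[J]$, which is the third equation of
\eqref{eq:sys}. Differentiating \eqref{eq:push} in $t$ gives the first two.
The solution is regular by Step 1.
\end{proof}

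The next three remarks relate our setting to the local theory in
\cite{Tan}. They are not used in the proofs of the theorems.

\begin{remark}[Short time existence and the nature of blowup]
By \eqref{eq:tame}, $\|N[J]\|_0\leq C'$ whenever $\|J-1\|_0\leq1/2$. So
$\|J_n-1\|_0\leq C'nh$ for $nh\leq1/(2C')$, and all smooth data admit a
regular solution for a short time. Next, suppose a regular solution on a
finite interval $[0,T_*)$ has
$\int_0^{T_*}(\|\rho\|_{L^\infty}+\|G\|_{L^\infty})\,dt<\infty$. Then
$\|\pa_xu\|_{L^\infty}$ is integrable, so $J$ has a positive lower bound.
By \eqref{eq:tame} and Gr\"onwall's inequality, $J$ extends to $t=T_*$ in
$C_b^\infty$, and the solution can be restarted there. This integral
therefore diverges at a blowup time.
\end{remark}

\begin{remark}[Uniqueness]
Let $\psi_2=c$ be constant, as in \cite{Tan}, and let $\Psi$ be a primitive
of $\psi_1$. Let $X,Y$ be the flows of two regular solutions with the same
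data, with Jacobians at least $\delta$ on $[0,T]$. Integrating \eqref{eq:J}
in $\alpha$, we see that $w=X-Y$ solves $\pa_tw+cmw=D(0)-D(\alpha)$, where
\[
D(\alpha)=\int_\Omega\big[\Psi(X(\alpha)-X(\beta))-\Psi(Y(\alpha)-Y(\beta))\big]
\rho_0(\beta)\,d\beta.
\]
The function $D$ is bounded, hence so is $w$. Each map $Y+\theta w$,
$0\leq\theta\leq1$, has derivative at least $\delta$. Differentiating in
$\theta$ and changing variables gives
$|D|\leq2\delta^{-1}\|\psi_1\|_{L^1}\|\rho_0\|_0\|w\|_0$. Gr\"onwall's
inequality forces $w=0$.
\end{remark}

\begin{remark}[Other function spaces]
By \eqref{eq:push}, if the smooth function $\rho_0$ or $G_0$ lies in a
Sobolev space $H^\sigma$, then so does $\rho$ or $G$ at later times. Also,
Step 1 at order $k$ uses only $k$ derivatives of the data. The same proof
thus works in $W^{k,\infty}$ for $k\geq2$, and in $H^k(\T)$ if the top
derivative is measured in $L^2$.
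\end{remark}

\section{Supercritical initial data}\label{sec:super}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Choose $\alpha$ with $G_0(\alpha)<0$. For any regular solution,
\eqref{eq:J} gives $\pa_tJ\leq G_0$. Hence $0<J(\alpha,t)\leq1+tG_0(\alpha)$,
and $T_*\leq1/|G_0(\alpha)|$.
\end{proof}

\section{Subcritical initial data}\label{sec:sub}

\begin{lemma}[Scaling bound]\label{lem:scale}
If $J$ is admissible and $J\geq\delta$ for some $\delta\in(0,1]$, then
\[
A[J]\leq K\delta^{-s},\qquad
K:=2\Lambda\Big(m+\frac{\|\rho_0\|_{L^\infty}}{1-s}\Big).
\]
\end{lemma}

\begin{proof}
The map $X^{-1}$ is $\delta^{-1}$-Lipschitz, that is,
$|X(\alpha)-X(\beta)|\geq\delta|\alpha-\beta|$. Since
$\psi(x)\leq\Lambda(1+|x|^{-s})$, formula \eqref{eq:A} gives
\[
A[J](\alpha)\leq\Lambda\delta^{-s}\int_\Omega\big(1+|\alpha-\beta|^{-s}\big)
\rho_0(\beta)\,d\beta\leq K\delta^{-s}.\qedhere
\]
\end{proof}

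\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $g=\inf G_0>0$. As $s<1$, we can fix $\delta\in(0,1]$ so small that
$L=K\delta^{-s}$ satisfies $L\delta\leq g$. Let $hL\leq1$. We have
$J_0=1\geq\delta$, and if $J_n\geq\delta$, then Lemma \ref{lem:scale} gives
\begin{equation}\label{eq:induction}
J_{n+1}=(1-hA[J_n])\,J_n+hG_0\ \geq\ (1-hL)\,\delta+hg\ \geq\ \delta.
\end{equation}
Proposition \ref{prop:exist} with $T_*=\infty$ yields a global regular
solution with $J\geq\delta$. By \eqref{eq:push}, it satisfies
$0\leq\rho\leq\|\rho_0\|_{L^\infty}/\delta$ and
$0<G\leq\|G_0\|_{L^\infty}/\delta$ for all time.
\end{proof}

\section{Critical initial data}\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Shrink $[a,b]$ so that $b-a\leq1$ and, on $\T$, so that $b-a$ is less than
the period. Put $\mu=\int_a^b\rho_0>0$. For any regular solution, let
\[
r(t)=X(b,t)-X(a,t)=\int_a^bJ\,d\alpha>0.
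\]
Since $G_0=0$ on $[a,b]$, equation \eqref{eq:J} gives
$r'=-\int_a^bA[J]J\,d\alpha\leq0$. So $|X(\alpha,t)-X(\beta,t)|\leq r(t)\leq1$
for $\alpha,\beta\in[a,b]$. By \eqref{eq:weak} and \eqref{eq:A}, we have
$A[J]\geq\lambda\mu r^{-s}$ on $[a,b]$. Hence $r'\leq-\lambda\mu r^{1-s}$, and
\[
0<r(t)^s\leq(b-a)^s-s\lambda\mu\,t.
\]
Therefore $T_*\leq(b-a)^s/(s\lambda\mu)$.
\end{proof}

\begin{remark}[Critical data with global solutions]
The induction \eqref{eq:induction} also works with a variable lower bound.
Let $G_0\geq0$, and let $d(\alpha,\beta)$ be the integral of $G_0$ between
$\alpha$ and $\beta$ (on $\T$, the smaller of the integrals over the two
arcs). Suppose that
\begin{equation}\label{eq:K0}
K_0:=\sup_\alpha\int_{\{\rho_0>0\}}d(\alpha,\beta)^{-s}\rho_0(\beta)\,d\beta<\infty.
\end{equation}
Choose $L>\|G_0\|_{L^\infty}$ with $\Lambda(m+K_0L^s)\leq L$. If an
admissible $J$ satisfies $J\geq G_0/L$, then
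$|X(\alpha)-X(\beta)|\geq d(\alpha,\beta)/L$, and so $A[J]\leq L$. For
$hL\leq1/2$, we obtain inductively
\[
J_{n+1}\geq(1-hL)J_n+hG_0,\qquad J_n\geq\max\{G_0/L,\ e^{-2Lnh}\}.
\]
Proposition \ref{prop:exist} then gives a global regular solution.

Condition \eqref{eq:K0} holds if $\rho_0\leq QG_0$ for a constant $Q$, the
case noted in \cite[Remark 5.1]{Tan}. Indeed, the substitution
$z=\int_\alpha^\beta G_0$ gives $K_0\leq m+2Q/(1-s)$. It also holds if
$d(\alpha,\beta)\geq c\min\{1,|\alpha-\beta|^p\}$ with $c>0$ and $ps<1$.
Global existence under power lower bounds of this type was first proved, for
$s<1/2$, in \cite{Les}.
\end{remark}

\section{Extension to general weights}\label{sec:general}

Proposition \ref{prop:exist} and Theorem \ref{thm:super} use only
$\psi\geq0$ and \eqref{eq:tail}. Theorem \ref{thm:crit} uses, in addition,
only the lower bound in \eqref{eq:weak}. Theorem \ref{thm:sub} also holds
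without \eqref{eq:weak}, if Lemma \ref{lem:scale} is replaced by the
splitting of Bhatnagar and Liu \cite{BL}. Given $\varepsilon>0$, use
\eqref{eq:tail} to choose $M>0$ with $\|(\psi-M)_+\|_{L^1}\leq\varepsilon$.
For admissible $J\geq\delta$, the first expression in \eqref{eq:A} gives
\[
A[J]\leq L:=\varepsilon\|\rho_0\|_{L^\infty}/\delta+Mm.
\]
Taking first $\varepsilon$ and then $\delta\in(0,1]$ small, we get
$L\delta\leq\inf G_0$, and \eqref{eq:induction} applies unchanged. This
recovers global regularity for all nonnegative integrable weights, which
was proved in \cite{BL}.

\end{document}
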